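\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\CC{\mathbb{C}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\PP{\mathbb{P}}
\newcommand\uhp{\mathfrak{H}}
\newcommand\SL{\mathrm{SL}}
\newcommand\GL{\mathrm{GL}}
\newcommand\Ad{\mathrm{Ad}\,}
\newcommand\re{\mathrm{Re}\,}
\newcommand\im{\mathrm{Im}\,}
\newcommand\al{\alpha}
\newcommand\gm{\gamma}
\newcommand\Gm{\Gamma}
\newcommand\ld{\lambda}
\newcommand\e{\varepsilon}
\newcommand\vt{\vartheta}
\newcommand\He{\mathsf{T}}
\newcommand\nn{\mathbf{n}}
\newcommand\ba{\mathbf{a}}
\numberwithin{equation}{section}

\begin{document}

\title{Fourier coefficients of harmonic lifts of complex weight}
\author{Claude}
\date{Autonomous unpublished manuscript}

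\begin{abstract}
We show that $\SL_2(\ZZ)$ has no analogue of the mock theta functions in
fractional weight below one. If $k<1$ and $2k\notin\ZZ$, then a series in
$\eta^{2k}\,\ZZ((q))$ that is modular of weight $k$ up to an error
$O(1+|z|^{-k})$ is modular. We also show that, outside a countable set of
complex weights, all but finitely many Fourier coefficients of any mock modular
form with non-zero shadow are algebraically independent.
\end{abstract}
\maketitle

\section{Introduction}
Let $v_r$ be the multiplier system of $\eta^{2r}$ on $\SL_2(\ZZ)$, and let
$k\equiv r\bmod 2$. Bruggeman \cite{Br} proved that the sequence
\[ 0\longrightarrow M^!_k(v_r)\longrightarrow H^!_k(v_r)
\stackrel{\xi_k}{\longrightarrow}\bar M^!_{2-k}(v_r)\longrightarrow 0,
\qquad \xi_k=2iy^k\partial_{\bar z}, \]
is exact for every complex weight $k$. The three spaces consist of holomorphic,
harmonic and antiholomorphic modular forms of at most exponential growth. He
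also showed that harmonic lifts vary holomorphically with the weight. A harmonic
form $H$ is the sum of a $q$-series, its \emph{mock part}, and a correction that
is determined by the \emph{shadow} $\xi_kH$. The construction in \cite{Br} leaves
the coefficients of the mock part unknown.

What makes Ramanujan's mock theta functions remarkable is that their
coefficients are integers. They have weight $\frac12$; see \cite{Zw}, \cite{Za}
and \S7 of \cite{DMZ}. One of the families in \cite{Br} passes through such a
function. So one asks whether the families contain others, and what kind of
numbers the coefficients are in general.

For $2k\in\ZZ$ much is known about the coefficients. Bruinier and Ono \cite{BO}
relate their transcendence in weight $\frac12$ to derivatives of $L$-functions.
Bruinier, Ono and Rhoades \cite{BOR} prove algebraicity for shadows with complex
multiplication. Duke and Li \cite{DL} find logarithms of algebraic numbers in
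weight one. These results rest on Hecke operators, theta lifts and periods, none
of which is available if $2k\notin\ZZ$. We know of no earlier result on the
arithmetic of the coefficients in those weights, which are the subject of this
paper.

We call a series $f$ \emph{integral} if $\eta^{-2r}f\in\ZZ((q))$. For
$2r\in\ZZ$ this means that $f$ has integer coefficients. For every $r$ the space
$M^!_k(v_r)$ has a basis of integral forms.

\begin{thm}\label{thmA}
Let $k\in\CC\smallsetminus[1,\infty)$ and $2k\notin\ZZ$. If $H\in H^!_k(v_r)$
has an integral mock part, then $H$ is holomorphic.
\end{thm}

For real weights harmonicity plays no role. It is enough that the failure of
modularity is no larger than the Mordell integrals of the classical theory.

\begin{thm}\label{thmB}
Let $k<1$ be real, $2k\notin\ZZ$, and $r\equiv k\bmod2$. Let $f$ be an integral
$q$-series, convergent on the upper half-plane $\uhp$, such that
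\begin{equation}\label{hyp}
e^{\pi ir/2}z^{-k}f(-1/z)-f(z)=O\bigl(1+|z|^{-k}\bigr)\qquad(z\in\uhp).
\end{equation}
Then the left-hand side vanishes, so that $f\in M^!_k(v_r)$.
\end{thm}

No regularity of the error at the real axis is assumed. Both theorems fail for
$k=\frac12$; see \S\ref{sect-eta}. For almost all weights the coefficients are
as far from integral as they can be.

\begin{thm}\label{thmC}
There is a countable set $\mathcal X\subset\CC$ with the following property. If
$k\notin\mathcal X$ and $H\in H^!_k(v_r)$ is not holomorphic, then the Fourier
coefficients of the mock part of $H$, with finitely many of them omitted, are
algebraically independent over $\QQ$.
\end{thm}

The set $\mathcal X$ depends neither on the shadow, which may have arbitrary
complex coefficients, nor on the choice of the lift.

Section~\ref{sect-mf} gives the definitions and derives Theorem~\ref{thmA} from
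Theorem~\ref{thmB}. To prove Theorem~\ref{thmB} we multiply $f$ by a power of
$\eta$, to arrive in a weight where Hecke operators exist. There we can remove
the exponential growth of the coefficients and keep them integral. If $k<0$ the
resulting series is so sparse that it vanishes (\S\ref{sect-neg}). If $0<k<1$ it
has weight one. In \S\ref{sect-pos} we expand its coefficients in Hecke
eigenvalues of cusp forms, and show that integrality forces a Hecke relation.
In both cases the relation is incompatible with the fractional power of $\eta$.
Section~\ref{sect-mon} derives Theorem~\ref{thmC} from the branching in the
weight that was observed in \cite{Br}. Section~\ref{sect-eta} looks at the lifts
of powers of $\bar\eta$.

Products of mock modular forms with theta series were studied by Imamo\u glu,
Raum and Richter \cite{IRR}. The use of continued fractions follows the work of
Bettin and Drappeau \cite{BD} on quantum modular forms. The idea of playing
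functoriality against integrality comes from Sarnak's theorem \cite{Sa} on a
single Maass eigenform with integer coefficients.

\section{Modular forms}\label{sect-mf}
We write $\Gm=\SL_2(\ZZ)$,
$S=\bigl(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\bigr)$, $z=x+iy$ and
$q^\nu=e^{2\pi i\nu z}$. Throughout, $k=\ell+r$ with $\ell\in2\ZZ$.

\subsection{Holomorphic modular forms}\label{sect-hol}
The action of $\Gm$ with weight $k$ and multiplier system $v_r$ is
\[ f|\gm=\eta^{2r}\cdot\bigl((\eta^{-2r}f)|_\ell\gm\bigr), \]
where $|_\ell$ is the usual action in even weight. It depends only on $k$ and on
$r\bmod12$. The weight and the multiplier system will be clear from the context.
A \emph{$q$-series} is a holomorphic function $f=\sum_\nu c(\nu)q^\nu$ on $\uhp$,
with $\nu\in\frac r{12}+\ZZ$ and $\re\nu$ bounded below. Its \emph{period
function} $\psi=f|S-f$ is the left-hand side of \eqref{hyp}.

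Write $\ell=12m+e$ with $e\in\{0,4,6,8,10,14\}$. Then
\begin{equation}\label{basis}
M^!_k(v_r)=\eta^{2(k-e)}\,E_e\;\CC[J],
\end{equation}
where $E_e=1+\cdots$ is the Eisenstein series, $E_0=1$, and
$J=q^{-1}+744+\cdots$. So every exponent in $\frac{k-e}{12}+\ZZ_{\le0}$ is the
leading exponent of an integral modular form with leading coefficient $1$.

\subsection{Harmonic modular forms}
An element $H$ of $H^!_k(v_r)$ is a smooth $\Gm$-invariant function of at most
exponential growth for which $F=\xi_kH$ is antiholomorphic. Then
$F=\sum_\nu c^-(\nu)e^{2\pi i\nu\bar z}$, with $\nu\in\frac r{12}+\ZZ$ and
$\re\nu$ bounded above \cite[\S2]{Br}. For $\re u>0$ and $\re\nu<0$ put
\[ W_\nu(u)=\int_u^{\infty}t^{-k}e^{4\pi\nu t}\,dt. \]
For the finitely many other $\nu$ that occur in $F$, let $W_\nu$ be any primitive
of $-u^{-k}e^{4\pi\nu u}$. Then
\begin{equation}\label{split}
H=f+C,\qquad C=\sum_\nu c^-(\nu)\,W_\nu(y)\,q^\nu,
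\end{equation}
where $\xi_kC=F$ and $f$ is a $q$-series. We call $f$ a \emph{mock part} of $H$.
Our results hold for every choice of the primitives.

\begin{prop}\label{prop-per}
Let $k\notin\ZZ$, and let $\psi$ be the period function of a mock part of $H$.
\begin{enumerate}
\item[i)] $\psi$ extends holomorphically across $\RR\smallsetminus\{0\}$.
\item[ii)] If $k$ is real, then $\psi(z)\ll1+|z|^{-k}$ on $\uhp$.
\item[iii)] If $\psi=0$, then $F=0$.
\end{enumerate}
\end{prop}
\begin{proof}
For $z_0\in\uhp$ put
\[ C_{z_0}(z)=\frac1{2i}\int_{z_0}^zF(\tau)
\Bigl(\frac{z-\bar\tau}{2i}\Bigr)^{-k}d\bar\tau. \]
Then $C_{z_0}|\gm=C_{\gm^{-1}z_0}$, so $C_i|S=C_i$. Termwise integration gives
\[ P:=C-C_i=\sum_\nu c^-(\nu)\,W_\nu(u)\,q^\nu,\qquad u=\frac{z+i}{2i}, \]
and $\psi=C-C|S=P-P|S$. Note that $q^\nu=e^{2\pi\nu-4\pi\nu u}$. For $\re\nu<0$
we have
\begin{equation}\label{Wq}
W_\nu(u)q^\nu=e^{2\pi\nu}\int_0^\infty(u+t)^{-k}e^{4\pi\nu t}\,dt.
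\end{equation}
Hence $P$ is holomorphic on $y>-1$, which gives i).

Let $k$ be real and $z\in\uhp$, so that $\re u\ge\frac12$. By \eqref{Wq} the
terms with $\nu<0$ contribute $O(|u|^{-k})$ to $P$. The value $\nu=0$ does not
occur. If $\nu>0$ and $\pm\im u\ge0$, then $W_\nu(u)$ is a constant plus the
integral of $t^{-k}e^{4\pi\nu t}$ along the ray $u+e^{\pm3\pi i/4}\RR_{\ge0}$.
So $W_\nu(u)q^\nu\ll1+|u|^{-k}$. Thus $P\ll1+|z+i|^{-k}$, and ii) follows.

For iii) we use Theorem~A of \cite{BCD}, in conjugated form. Let $\mathcal D$ be
the module of functions $\phi$ for which $(z+i)^k\phi(z)$ extends holomorphically
to a neighborhood of $\uhp\cup\PP^1(\RR)$. The theorem states, for
$k\notin\ZZ_{\le0}$, that the cocycle $\gm\mapsto C_i|\gm-C_i$ is a coboundary in
$\mathcal D$ only if $F=0$. If $\psi=0$, then $P=P|S$ shows that
$P\in\mathcal D$. Moreover $C$ is $\Gm$-invariant, so the cocycle equals
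$P-P|\gm$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}, given Theorem~\ref{thmB}]
For real $k$ apply ii) and iii). Let $k\notin\RR$. The series $\eta^{-2r}f$ has
real coefficients. Hence
$\overline{\psi(-\bar z)}=\eta(z)^{2(\bar r-r)}\psi(z)$. If $\psi\ne0$, then i)
shows that $\eta^{2(\bar r-r)}$ is meromorphic near a real interval. Then so is
$E_2$, which is a multiple of its logarithmic derivative. But
$E_2(x+iy)\to\infty$ as $y\downarrow0$ for every rational $x$. So $\psi=0$, and
iii) applies.
\end{proof}

\section{Hecke operators and negative weights}\label{sect-neg}
In this section and the next, $f$ is as in Theorem~\ref{thmB}. Implied constants
may depend on $f$. In estimates, $c$ and $\delta$ denote positive constants that
may change from line to line.

\subsection{Systems}\label{sect-sys}
A \emph{system} is a family of functions $\Psi_\al$ on $\uhp$, indexed by
$\PP^1(\QQ)$ or by $\PP^1(\RR)$, such that $\Psi_{\gm\al}|\gm=\Psi_\al$ for all
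$\gm\in\Gm$. An invariant function is a constant system. A $q$-series $\Psi$
determines a system on $\PP^1(\QQ)$ with $\Psi_\infty=\Psi$.

For $\al=m/n$ in lowest terms put $d_\al(z)=|nz-m|$; thus $d_\infty=1$. If $\al$
and $\beta$ are Farey neighbors, there is $\gm\in\Gm$ with $\gm\al=\infty$ and
$\gm\beta=0$. Then $f_\beta-f_\al=\psi|\gm$, and \eqref{hyp} gives
\begin{equation}\label{step}
f_\beta(z)-f_\al(z)\ll d_\al(z)^{-k}+d_\beta(z)^{-k}.
\end{equation}

We also need an invariant function that agrees with $f$ near the cusp. Let
$\omega(y)$ be smooth, equal to $0$ for $y\le1$ and to $1$ for $y\ge2$, and put
$\tilde f=\sum_{\gm\in\Gm_\infty\backslash\Gm}(\omega f)|\gm$. Then $f-\tilde f$
vanishes for $y\ge2$ and is bounded for $y\ge\frac12$.

\subsection{Removal of the principal part}
Choose $w\in\frac12\ZZ$ with $w>k$, and put
\[ a=w-k,\qquad h=\eta^{2a},\qquad\Phi=hf. \]
Then $2a\notin\ZZ$ and $h\ll y^{-a/2}$. The series $\Phi$ has weight $w$, the
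multiplier system of the integral power $\eta^{2(w-\ell)}$, and integer
coefficients.

The function $\eta(25z)/\eta(z)$ is invariant under $\Gm_0(25)$. Therefore
\[ (\He\Psi)_\al=\sum_{\gm\in\Gm_0(25)\backslash\Gm}
\bigl(z\mapsto\Psi_{25\gm\al}(25z)\bigr)\big|\gm \]
defines an operator on systems with the weight and multiplier system of $\Phi$.
It is the classical Hecke operator of the double coset of $\mathrm{diag}(25,1)$.
On series $\sum c(n)q^{n/24}$ it acts by
\begin{equation}\label{Tq}
c(n)\longmapsto c(n/25)+\epsilon(n)\,c(n)+5^{2-2w}c(25n),
\end{equation}
where $\epsilon(n)$ is rational and depends only on $n\bmod5$. (For
$w\notin\ZZ$ see Theorem~1.7 in \cite{Sh73}.)

Let $\mathcal M$ be the set of maps $Mz=uz+u'$ with $u\in\QQ_{>0}$ and
$u'\in\QQ\cap[0,1)$. We call $u$ the \emph{slope} of $M$. Taking upper triangular
representatives we obtain, for each non-zero polynomial $A$, a finite sum
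\begin{equation}\label{AT}
\bigl(A(\He)\Psi\bigr)_\al(z)=\sum_{M\in\mathcal M}c_M\,\Psi_{M\al}(Mz).
\end{equation}
The constants $c_M$ do not depend on $\Psi$ or $\al$. The largest slope that
occurs is $25^{\deg A}$, and it occurs for exactly one $M$.

\begin{lem}\label{lem-theta}
There are a non-zero $A\in\ZZ[X]$ and $U\in M^!_w(v_{w-\ell})$ such that
\[ \Theta=A(\He)\Phi-U \]
has integer coefficients and only positive exponents.
\end{lem}
\begin{proof}
Take the $q$-series with rational coefficients, modulo the sum of the modular
ones and those with only positive exponents. By \eqref{basis} this quotient has
finite dimension over $\QQ$. By \eqref{Tq} the operator $\He$ acts on it. Let $A$
be its characteristic polynomial, and clear denominators.
\end{proof}

On $\PP^1(\QQ)$ we have
\begin{equation}\label{dec}
\Theta_\al=\bigl(A(\He)\bigl(h\,(f-\tilde f)\bigr)\bigr)_\al+V,
\qquad V=A(\He)(h\tilde f)-U.
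\end{equation}
The function $V$ is smooth and invariant, and equals $\Theta$ for large $y$. So
it decays exponentially at the cusp, and $V\ll y^{-w/2}$ on $\uhp$.

\subsection{Two vanishing results}
\begin{lem}\label{lem-gap}
Let $0<b<\frac12$, and let $\Psi=\sum_{n\ge1}\theta(n)q^{n/24}$ have integer
coefficients. If $\Psi(z)\ll y^{-b/2}$ and $\Psi(iy)\ll e^{-c/y}$ for $y\le1$,
then $\Psi=0$.
\end{lem}
\begin{proof}
Parseval's identity gives $\sum_{n\le X}\theta(n)^2\ll X^b$. So the $n$ with
$\theta(n)\ne0$ have exponent of convergence at most $b$. If there are finitely
many, the second estimate gives $\Psi=0$. Otherwise the Dirichlet series
$s\mapsto\Psi(is)$ has abscissa of holomorphy $0$. Theorem~1 of Hirschman and
Jenkins \cite{HJ} states that such a series, with exponent of convergence
$\rho<1$, vanishes if it is $O(\exp(-s^{-\mu}))$ as $s\downarrow0$ for some
$\mu>\rho/(1-\rho)$. We take $\mu$ between $b/(1-b)$ and $1$.
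\end{proof}

The next lemma is the reason why fractional weights behave differently.

\begin{lem}\label{lem-ind}
Let $h=\eta^{2a}$ with $a\in\RR$ and $2a\notin\ZZ$. For $M$ in a finite subset of
$\mathcal M$ let $R_M$ be holomorphic on $\uhp$. Suppose that all $R_M$ are
bounded on some half-disk centered on the real axis. If
$\sum_Mh(Mz)R_M(z)=0$, then all $R_M$ vanish.
\end{lem}
\begin{proof}
The functions $\Delta(Mz)/\Delta(z)$, with $\Delta=\eta^{24}$, are invariant
under a principal congruence subgroup $\Gm'$. Hence $u_M(z)=h(Mz)/h(z)$
transforms under $\Gm'$ by a unitary character $\chi_M$.

These characters are distinct. Suppose that $\chi_M=\chi_{M'}$ with $M\ne M'$.
Up to a scalar, $M'M^{-1}$ lies in $\Gm\,\mathrm{diag}(n,1)\,\Gm$ for some
$n\ge2$. A change of variable then shows that
\[ h(nz)/h(z)=q^{a(n-1)/12}(1+Y)^{2a},\qquad Y=q+\cdots\in\ZZ[[q]], \]
is invariant under a congruence subgroup. So $a$ is rational, and the series has
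bounded denominators \cite[Theorem~3.52]{Sh71}. Let the prime $p$ divide the
denominator of $2a$. The $p$-adic valuation of $\binom{2a}j$ decreases strictly
with $j$. Hence it is also the valuation of the coefficient of $q^j$ in
$(1+Y)^{2a}$, a contradiction. In particular the $u_M$ are linearly independent.

By Fatou's theorem the $R_M$ have non-tangential limits $R_M(x)$ at almost every
point $x$ of the diameter. Take such an $x$, irrational, with convergents
$m_j/n_j$. The points $x+i/n_j^2$ lie in a compact part of $\Gm\backslash\uhp$.
So there are $\gm_j\in\Gm$ such that $\gm_jz\to x$ non-tangentially for every
$z\in\uhp$. Passing to a subsequence, we may assume that $\gm_j=\gm_j'\gm$ with
$\gm$ fixed and $\gm_j'\in\Gm'$, and that $\chi_M(\gm_j')\to\zeta_M$. In the
limit we get $\sum_MR_M(x)\zeta_Mu_M(\gm z)=0$. Hence $R_M(x)=0$. A bounded
holomorphic function whose boundary values vanish on a set of positive measure
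is zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB} for $k<0$}
We take $w$ minimal. Then $w\le0$ and $0<a<\frac12$.

First we show that $f-\tilde f$ is bounded on $\uhp$. We may assume that
$y<\frac12$ and that $x$ is irrational. Let $\al_{-1}=\infty$, let
$\al_j=m_j/n_j$ for $j\ge0$ be the convergents of $x$, and let $\al=\al_l$ be the
last one with $n_l^2\le1/y$. From $d_{\al_j}(z)^2\le n_{j+1}^{-2}+n_j^2y^2$ we
get $d_{\al_j}(z)^2\le2n_{j+1}^{-2}$ for $j<l$, and $d_\al(z)^2\le2y$. The $n_j$
grow at least geometrically, so \eqref{step} gives $f_\al(z)-f(z)\ll1$. If
$\gm\al=\infty$, then $\im\gm z\ge\frac12$. Hence
$f_\al(z)-\tilde f(z)=\bigl((f-\tilde f)|\gm\bigr)(z)\ll d_\al(z)^{-k}\ll1$.

Now \eqref{AT} and \eqref{dec} give $\Theta\ll y^{-a/2}$ for $y\le1$. For
rational $\al$ we have
\begin{equation}\label{diff}
\Theta_\al(z)-\Theta(z)=\sum_Mc_M\,h(Mz)\,(f_{M\al}-f)(Mz),
\end{equation}
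and $f_{M\al}-f\ll_\al1+|z|^{-k}$ by \eqref{step}. So $\Theta|S=\Theta_0$ decays
exponentially along the imaginary axis. This means that
$\Theta(iy)\ll e^{-c/y}$ for $y\le1$. By Lemma~\ref{lem-gap} we have $\Theta=0$,
and hence $\Theta_\al=0$ for all rational $\al$. Lemma~\ref{lem-ind}, applied to
\eqref{diff}, gives $f_{M\al}=f$ for all rational $\al$ and all $M$ with
$c_M\ne0$. In particular $f|S=f_0=f$.\qed

\section{Weights between zero and one}\label{sect-pos}
Let $0<k<1$ and $k\ne\frac12$. We take $w=1$, so $h=\eta^{2-2k}$, and we take
$\Theta$ as in Lemma~\ref{lem-theta}. Its multiplier system $v=v_{1-\ell}$ is a
character of $\Gm$. Its value at
$\bigl(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\bigr)$ is
$e^{\pi i(1-\ell)/6}\ne1$.

\subsection{Extension to irrational points}
\begin{lem}\label{lem-irr}
The system $(f_\al)$ extends to a system of holomorphic functions indexed by
$\PP^1(\RR)$, with the following properties.
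\begin{enumerate}
\item[i)] $f_\al(z)-f(z)\ll1$ if $y\ge\frac12$ or $|z-\al|\ge2$.
\item[ii)] If $\al$ lies strictly between Farey neighbors $\beta$ and $\beta'$
with denominators at least $N$, then $f_\al(z)-f_\beta(z)\ll N^{-k}$ for
$y\ge\frac12$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\al_j=m_j/n_j$ be the convergents of $\al$. Since $d_{\al_j}(z)\ge n_jy$,
estimate \eqref{step} shows that $f_\al=\lim f_{\al_j}$ exists locally uniformly.
For irrational $\al$ and $\gm\in\Gm$, the $\gm\al_j$ with $j$ large are
convergents of $\gm\al$ \cite[\S10.11]{HW}. So we obtain a system. In case i) we
have $d_{\al_j}(z)\ge n_j/2$, because $|\al-\al_j|\le1$, and we sum \eqref{step}.

For ii) write $\beta=m/n$ and $\beta'=m'/n'$. By \eqref{step} we may interchange
them, so we assume that
$\gm=\bigl(\begin{smallmatrix}m&m'\\n&n'\end{smallmatrix}\bigr)$ is in $\Gm$. Let
$m_j/n_j$ now be the convergents of $\gm^{-1}\al>0$. Their images under $\gm$ form
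a chain of Farey neighbors from $\beta$ to $\al$, with denominators
$nm_j+n'n_j\ge Nn_j$. Sum \eqref{step} along this chain.
\end{proof}

We use \eqref{dec} to define $\Theta_\al$ for all $\al\in\PP^1(\RR)$.

\subsection{A function on the group}
Let $G=\SL_2(\RR)$, with the Iwasawa decomposition
$g=\nn(x)\ba(y)\mathbf k(\tau)$. Thus $gi=x+iy$ and $g\infty=x-y\cot\tau$. To a
system $\Psi$ of weight one on $\PP^1(\RR)$ we attach the function
\[ \Psi^\sharp(g)=(g_{21}i+g_{22})^{-1}\,\Psi_{g\infty}(gi). \]
It satisfies $\Psi^\sharp(\gm g)=v(\gm)\Psi^\sharp(g)$. Let $B_\e$ be the ball of
radius $\e$ around the identity for a left-invariant Riemannian metric.

\begin{defn}
The system $\Psi$ is \emph{regular} if $\Psi^\sharp$ is measurable and bounded,
and there is $\delta>0$ with the following property. For each small $\e>0$ there
is a set $\mathcal E_\e\subset\Gm\backslash G$ of measure $O(\e^\delta)$ such that
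$\Psi^\sharp(gg')-\Psi^\sharp(g)\ll\e^\delta$ whenever
$\Gm g\notin\mathcal E_\e$ and $g'\in B_\e$.
\end{defn}

\begin{lem}\label{lem-reg}
The system $(\Theta_\al)$ is regular.
\end{lem}
\begin{proof}
We use \eqref{dec}. The function $V^\sharp$ and its first derivatives are
bounded, so $V$ is regular. The operator $\He$ acts by a sum of left translations
that runs over a Hecke correspondence, so it preserves regularity. It remains to
treat $\Psi_\al=h(f_\al-\tilde f)$.

By Lemma~\ref{lem-irr}\,i) and Cauchy's estimate, $\Psi_\al$ and its first
derivatives in $x$ and $y$ are $O(e^{-cy})$ for $y\ge\frac34$, uniformly in
$\al$. So $\Psi^\sharp$ is bounded, and only the dependence on $\al$ needs
attention. We work in the region $|x|\le\frac12$, $y\ge\frac12\sqrt3$. We first
discard the points with $y>\e^{-1/10}$ or $|\sin\tau|<\e^{1/10}$. For the other
points, $gg'\infty-g\infty=O(\e^{7/10})$ if $g'\in B_\e$.

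Consider the Farey dissection of order $N=\lfloor\e^{-1/4}\rfloor$. The $\al$
within $O(\e^{7/10})$ of a division point have measure $O(\e^{1/5})$ modulo $1$.
An interval with an end point of denominator $n$ has length $O(1/nN)$ if
$n<\sqrt N$, so these intervals have total measure $O(N^{-1/2})$ modulo $1$. We
discard the $g$ for which $g\infty$ lies in one of these two sets. Integrating
over $x$ first, we see that they have measure $O(\e^{1/8})$. For all remaining
$g$, Lemma~\ref{lem-irr}\,ii) gives $f_{gg'\infty}-f_{g\infty}\ll N^{-k/2}$ on
$y\ge\frac12$.
\end{proof}

Put $\vt(g)=12^{-1/2}\,\Theta^\sharp(\ba(12)g)$. Like $\eta(12z)^{2(1-\ell)}$,
this function transforms under $\Gm_0(144)$ by the character
$\chi=\bigl(\frac{-4}\cdot\bigr)$. We have
\begin{equation}\label{horo}
\vt(\nn(x)\ba(y))=\sqrt y\;\Theta(12z)=\sqrt y\sum_{n\ge1}\theta(n)q^n,
\qquad\theta(n)\in\ZZ.
\end{equation}
Since $v$ is non-trivial on the stabilizer of the only cusp of $\Gm$, the function
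$\vt$ is cuspidal.

Let $\varrho_\e\ge0$ be a smooth function on $B_\e$ with integral $1$, whose
derivatives of order $j$ have $L^1$-norm $O_j(\e^{-j})$. Put
$\vt_\e(g)=\int\vt(gg')\varrho_\e(g')\,dg'$.

\begin{lem}\label{lem-app}
We have $\|\vt-\vt_\e\|^2\ll\e^\delta$ in $L^2(\Gm_0(144)\backslash G)$, and for
$y\le1$
\[ \int_0^1\bigl|(\vt-\vt_\e)(\nn(x)\ba(y))\bigr|^2dx
\ll\e^\delta+\e^{-c}y^{1/4}. \]
\end{lem}
\begin{proof}
Put $\phi(g)=\int1_{\mathcal E_{2\e}}(gg')\varrho_\e(g')\,dg'$. Either
$\phi(g)=1$, or $gB_\e$ contains a point outside $\mathcal E_{2\e}$. Hence
$|\vt-\vt_\e|^2(g)\ll\e^\delta+\phi(\ba(12)g)$. The function $\phi$ has mean value
$O(\e^\delta)$ on $\Gm\backslash G$, which gives the first estimate. Its average
over the closed horocycle of height $y$ differs from its mean value by
$O(y^{1/4})$ times the supremum of finitely many derivatives \cite{St}. This
gives the second estimate.
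\end{proof}

\subsection{Spectral expansion}
Let $\Pi$ be the set of cuspidal automorphic representations $\pi$ of $\GL_2$
over $\QQ$ with central character $\chi$ and conductor $N_\pi$ dividing $144$.
Let $\ld_\pi(n)$ be the normalized Hecke eigenvalues and $C_\pi$ the analytic
conductor. The latter is comparable to one plus the absolute value of the Casimir
eigenvalue. The number of $\pi$ with $C_\pi\le Q$ grows polynomially in $Q$. We
use the following known facts.

\smallskip\noindent\emph{Kirillov model} (see \S2 of \cite{BH}).
The cuspidal part of $L^2(\Gm_0(144)\backslash G,\chi)$ is an orthogonal sum of
$G$-invariant spaces $V_\pi$ with $\pi\in\Pi$. For $(n,6)=1$ the Hecke operator
$T_n$ acts on $V_\pi$ by $\ld_\pi(n)$. There is an injective linear map
$\phi\mapsto(K_d)_{d\mid144/N_\pi}$ from $V_\pi$ to tuples of functions in
$L^2(\RR^\times,dt/|t|)$. Under it $\nn(x)\ba(y)$ acts by
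$K_d(t)\mapsto e^{2\pi ixt}K_d(yt)$. For smooth vectors
\[ \phi(\nn(x)\ba(y))=\sum_{n\ne0}|n|^{-1/2}e^{2\pi inx}
\sum_{d\mid n}\ld_\pi(|n|/d)\,K_d(ny), \]
where $K_d=0$ for the other $d$. The lower bound for $L(1,\Ad\pi)$ in \cite{HL}
gives, for every $\sigma>0$,
\begin{equation}\label{kir}
\|K_d\|\ll_\sigma C_\pi^\sigma\,\|\phi\|.
\end{equation}

\smallskip\noindent\emph{Large sieve} (Thorner and Zaman
\cite[Theorem~4.2]{TZ}, in dual form). There is $c_0>0$ such that for large $X$
and all complex numbers $x_\pi$
\begin{equation}\label{ls}
\sum_{X<p\le eX}\Bigl|\sum_{C_\pi\le X^{c_0}}x_\pi\ld_\pi(p)\Bigr|^2
\ll\frac X{\log X}\sum_\pi|x_\pi|^2.
\end{equation}
Here and below $p$ runs over primes. Moreover, for all $X\ge1$ and $\sigma>0$,
\begin{equation}\label{rs}
\sum_{n\le X,\;(n,6)=1}|\ld_\pi(n)|^2\ll_\sigma C_\pi^\sigma X.
\end{equation}
If $X$ exceeds a large power of $C_\pi$, this follows from the same theorem.
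Otherwise it follows from the standard bound $O_\sigma((C_\pi X)^\sigma X)$.

\smallskip
We write $\phi_\pi$ for the component of $\phi$ in $V_\pi$. Convolution commutes
with the projection, and the Casimir operator has order two. Hence
\begin{equation}\label{cas}
\|(\vt_\e)_\pi\|\le\|\vt_\pi\|,\qquad
\sum_\pi C_\pi^{2j}\|(\vt_\e)_\pi\|^2\ll_j\e^{-4j}.
\end{equation}
With $\e=Q^{-1/4}$, Lemma~\ref{lem-app} gives
$\sum_{C_\pi>Q}\|\vt_\pi\|^2\ll Q^{-\delta}$. So, with a smaller $\delta$,
\begin{equation}\label{sob}
\sum_\pi C_\pi^\delta\,\|\vt_\pi\|^2<\infty.
\end{equation}

\begin{lem}\label{lem-kir}
The functions $K_d$ of $\vt_\pi$ vanish for $t<0$, and have the form
$K_d(t)=b_{\pi,d}\sqrt t\,e^{-2\pi t}$ for $t>0$.
\end{lem}
\begin{proof}
The matrix $\nn(x)\ba(y)$ fixes $\infty$, and each $\Theta_\al$ is holomorphic.
So $z\mapsto y^{-1/2}\vt(g\,\nn(x)\ba(y))$ is holomorphic for every $g$. Since
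$\vt$ is bounded, this is also holomorphic as a function of $z$ with values in
$L^2$. Hence so is $z\mapsto y^{-1/2}e^{2\pi ixt}K_d(yt)$. The Cauchy--Riemann
equation at $z=i$ reads $tK_d'=(\frac12-2\pi t)K_d$, in the sense of
distributions. On each half-line its solutions are the multiples of
$|t|^{1/2}e^{-2\pi t}$. On $t<0$ this function is not square integrable.
\end{proof}

Put $b_\pi(m)=\sum_{d\mid m}b_{\pi,d}\,\ld_\pi(m/d)$. Then
$b_\pi(mn)=b_\pi(m)\ld_\pi(n)$ if $(n,6m)=1$. By \eqref{kir} and \eqref{sob},
\begin{equation}\label{sobb}
\sum_\pi C_\pi^\delta\,|b_\pi(m)|^2<\infty\qquad\text{for each }m\ge1.
\end{equation}
Formally $\theta(m)=\sum_\pi b_\pi(m)$. We now give this a meaning on average
over primes.

\subsection{Coefficients at primes}
For a function $u$ on the primes and $j\in\{2,4\}$ define a seminorm by
\[ \|u\|_j^j=\limsup_{s\downarrow1}\;\Bigl(\log\frac1{s-1}\Bigr)^{-1}
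\sum_p|u(p)|^jp^{-s}. \]

\begin{lem}\label{lem-prime}
For each $m\ge1$,
\[ \lim_{Q\to\infty}\Bigl\|\,p\mapsto\theta(mp)
-\sum_{C_\pi\le Q}b_\pi(m)\ld_\pi(p)\Bigr\|_2=0. \]
\end{lem}
\begin{proof}
For $n\ge1$ put
\[ \hat\phi(n)=\kappa_0\sqrt n\int_1^2\!\!\int_0^1
\phi(\nn(x)\ba(t/n))\,e^{-2\pi inx}\,dx\,dt,\qquad
\kappa_0^{-1}=\int_1^2\sqrt t\,e^{-2\pi t}dt. \]
By \eqref{horo} we have $\hat\vt(n)=\theta(n)$. For smooth $\phi\in V_\pi$ we have
$\hat\phi(n)=\kappa_0\sum_{d\mid n}\ld_\pi(n/d)\int_1^2K_d(t)\,dt$. This
expression is continuous on $V_\pi$, and its value at $\vt_\pi$ is $b_\pi(n)$.

Let $X$ be large, and take $\e=(\log X)^{-2/\delta}$, with $\delta$ as in
Lemma~\ref{lem-app}. That lemma and Parseval's identity, on the horocycles of
height comparable to $1/mX$, give
\[ \sum_{X<p\le eX}|\theta(mp)-\hat\vt_\e(mp)|^2\ll_mX(\log X)^{-2}. \]
The spectral expansion of $\vt_\e$ converges locally uniformly. So
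$\hat\vt_\e(mp)=\sum_\pi x_\pi\ld_\pi(p)$, where $x_\pi=\hat\phi(m)$ for
$\phi=(\vt_\e)_\pi$. As $X\to\infty$ we have $x_\pi\to b_\pi(m)$. By \eqref{kir},
\eqref{cas} and \eqref{sob} this convergence is dominated in $\ell^2(\Pi)$. By
\eqref{cas} with $j$ large, the terms with $C_\pi>X^{c_0}$ contribute $O(X^{-1})$
to $\hat\vt_\e(mp)$. Now \eqref{ls} gives
\[ \limsup_{X\to\infty}\frac{\log X}X\sum_{X<p\le eX}
\Bigl|\theta(mp)-\sum_{C_\pi\le Q}b_\pi(m)\ld_\pi(p)\Bigr|^2
\ll\sum_{C_\pi>Q}|b_\pi(m)|^2. \]
The lemma follows by partial summation.
\end{proof}

If $\pi$ and its twist by a character both lie in $\Pi$, the character has order
at most two and is unramified outside $6$. So it is a character modulo $24$. Hence
each twist class in $\Pi$ has at most $8$ elements. We call $\pi$ \emph{dihedral}
if it has a non-trivial self-twist. The group $(\ZZ/24\ZZ)^\times$ is generated by
$5$, $7$ and $13$. Therefore
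\begin{equation}\label{dih}
\ld_\pi(L)=0\quad\text{for all dihedral }\pi\in\Pi,\qquad L=5\cdot7\cdot13.
\end{equation}

\begin{lem}\label{lem-mom}
Let $u=\sum_\pi x_\pi\ld_\pi$ be a finite sum over non-dihedral $\pi\in\Pi$. Then
$\|u\|_2^2=\sum|x_\pi|^2$ and $\|u\|_4\ll\|u\|_2$, with an absolute constant.
\end{lem}
\begin{proof}
For isobaric sums $\sigma$ and $\sigma'$ of unitary cuspidal representations, the
order of the pole of $L(s,\sigma\times\tilde\sigma')$ at $s=1$ is the number of
pairs of isomorphic constituents; if there are none, the value is non-zero
\cite{JS,Sha}. The Satake parameters of $\pi\in\Pi$ are at most $p^{7/64}$
\cite{KS}. So higher prime powers contribute $O(1)$ to the logarithms of the
$L$-functions used here. This gives the first assertion.

By Ramakrishnan \cite[Theorem~M]{Ra}, the product $\pi_1\boxtimes\pi_2$ of
non-dihedral representations is automorphic on $\GL_4$, and it is cuspidal unless
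$\pi_2$ is a twist of $\pi_1$. So the mean of
$\ld_{\pi_1}\ld_{\pi_2}\overline{\ld_{\pi_3}\ld_{\pi_4}}$ over the primes, in the
sense of Dirichlet density, is an integer between $0$ and $16$.

Suppose that it is non-zero, and that $\pi_1$ is not a twist of any of the other
three. Then $\pi_1\boxtimes\pi_2\cong\pi_3\boxtimes\pi_4$. Taking exterior squares
of the Satake parameters we get
$\Ad\pi_1\boxplus\Ad\pi_2\cong\Ad\pi_3\boxplus\Ad\pi_4$. The four summands are
cuspidal \cite{GJ}. So $\Ad\pi_1$ is isomorphic to $\Ad\pi_3$ or to $\Ad\pi_4$
\cite{JS}. By \cite[Theorem~4.1.2]{Ra} this makes $\pi_1$ a twist of $\pi_3$ or
$\pi_4$, a contradiction.

By symmetry, the only quadruples that contribute to $\|u\|_4^4$ consist of two
pairs of twists. Since twist classes have at most $8$ elements, their contribution
is $O\bigl((\sum|x_\pi|^2)^2\bigr)$.
\end{proof}

\begin{prop}\label{prop-rel}
There are integers $n>n'\ge1$, prime to $6L$, such that
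$(T_{Ln}-T_{Ln'})\vt=0$ almost everywhere.
\end{prop}
\begin{proof}
For $(n,6L)=1$ and $d\mid144$ consider the vector
\[ \mathbf b_d(n)=\bigl(b_\pi(Ldn)\bigr)_\pi
=\bigl(b_\pi(d)\,\ld_\pi(L)\,\ld_\pi(n)\bigr)_\pi\in\ell^2(\Pi). \]
By \eqref{dih} it is supported on the non-dihedral $\pi$.

We claim that there is $c_1>0$ such that each difference
$\mathbf x=\mathbf b_d(n)-\mathbf b_d(n')$ is zero or has norm at least $c_1$.
Put $u(p)=\theta(Ldnp)-\theta(Ldn'p)$ and $u_Q=\sum_{C_\pi\le Q}x_\pi\ld_\pi$. At
each prime, $|u_Q|$ or $|u-u_Q|$ is at least $|u|/2$. Since $u$ has integer
values, $|u|^2\le|u|^4$. Hence
\[ |u|^2\le16\,|u_Q|^4+4\,|u-u_Q|^2. \]
Average over the primes and let $Q\to\infty$. Lemmas \ref{lem-prime}
and~\ref{lem-mom} give $\|\mathbf x\|^2\ll\|\mathbf x\|^4$, which proves the claim.

By \eqref{rs} and \eqref{sobb} we have, for all $X\ge1$ and $Q\ge1$,
\[ \sum_{\substack{n\le X\\(n,6L)=1}}\;\sum_{d\mid144}\;\sum_{C_\pi\ge Q}
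|b_\pi(Ldn)|^2\ll Q^{-\delta}X. \]
Fix a large $Q$. Then there is an infinite set of $n$ on which all
$\mathbf b_d(n)$ are bounded, and their parts with $C_\pi\ge Q$ have norm less
than $c_1/3$. The remaining parts lie in a bounded subset of a finite-dimensional
space. So there are $n>n'$ with $\|\mathbf b_d(n)-\mathbf b_d(n')\|<c_1$ for all
$d\mid144$. By the claim,
\[ \bigl(\ld_\pi(Ln)-\ld_\pi(Ln')\bigr)\,b_\pi(d)=0
\qquad(\pi\in\Pi,\ d\mid144). \]
If all $b_\pi(d)$ vanish, then all $b_{\pi,d}$ vanish, by induction on $d$. Then
$\vt_\pi=0$ by Lemma~\ref{lem-kir}. So $T_{Ln}-T_{Ln'}$ annihilates every
$\vt_\pi$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB} for $0<k<1$}
The operator $T_{Ln}-T_{Ln'}$ is a combination of left translations by upper
triangular matrices. The largest slope is $Ln$, and it occurs once. We combine
Proposition~\ref{prop-rel} with \eqref{AT}. By Fubini's theorem and holomorphy in
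$z$, we obtain a finite sum
\[ \sum_{M\in\mathcal M}c_M'\,h(Mz)\,f_{M\al}(Mz) \]
that is the same function of $z$ for almost all $\al\in\RR$. The coefficient
$c'_M$ of the map with the largest slope is non-zero.

Subtract the sums for two such points $\al$ and $\al'$. By
Lemma~\ref{lem-irr}\,i), the functions $(f_{M\al}-f_{M\al'})(Mz)$ are bounded on a
half-disk far from $\al$ and $\al'$. So Lemma~\ref{lem-ind} applies. We conclude
that there is a function $f^*$ with $f_\al=f^*$ for almost all $\al$. It is
$\Gm$-invariant, since $(f_\al)$ is a system. Taking $\al$ far from $z$ in
Lemma~\ref{lem-irr}\,i), we see that $R=f-f^*$ is bounded on $\uhp$. So $R$ has
only positive exponents, and $f^*\in M^!_k(v_r)$.

It remains to show that $R=0$. The series $f$ and $f^*$ have the same terms with
negative exponent. By \eqref{basis} we can subtract an integral modular form from
both, and arrange that $f^*=c^*\eta^{2k}$. Here $c^*\in\CC$, and $c^*=0$ unless
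$r\equiv k\bmod12$.

Now choose $w\in\{\frac12,1\}$ anew, such that $0<a=w-k<\frac12$, with the
corresponding $h$ and $\He$. Then $hf=c^*\eta^{2w}+hR$. The form $\eta^{2w}$ spans
its space of cusp forms. So there is $\ld\in\QQ$ with
$(\He-\ld)(c^*\eta^{2w})=0$. Then
\[ (\He-\ld)(hf)=\sum_Mc_M\,h(Mz)\,R(Mz) \]
has rational coefficients with bounded denominators. The right-hand side is
$O(y^{-a/2})$, and it is $O(e^{-c/y})$ at $z=iy$. By Lemma~\ref{lem-gap} it
vanishes, and by Lemma~\ref{lem-ind} we have $R=0$.\qed

\section{Monodromy in the weight}\label{sect-mon}
In this section $\ell$ is fixed and $r$ varies in $\CC\smallsetminus\ZZ$. Changing
$r$ by a multiple of $12$, we may assume that
$2-\ell\in\{0,4,6,8,10,14\}$. The letters $a$ and $b$ now denote non-negative
integers.

\subsection{Regularized inner products}
Put
\[ G_a=J^aE_{2-\ell}\,\eta^{-2r}=\sum_{m\ge-a}g_a(m)\,q^{m-r/12},\qquad
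G_a^*(z)=G_a(-\bar z). \]
The $g_a(m)$ are polynomials in $r$ with rational coefficients. The $G_a^*$ form a
basis of $\bar M^!_{2-k}(v_r)$.

Put $s_m=4\pi(m-r/12)$. If $\re s_m>0$, then
\begin{equation}\label{Im}
I_m(r):=\int_1^\infty t^{-k}e^{-s_mt}\,dt
=\Gm(1-k)\,s_m^{k-1}-\sum_{j\ge0}\frac{(-s_m)^j}{j!\,(j+1-k)}.
\end{equation}
The last sum is holomorphic on $\CC\smallsetminus\ZZ$. The first term branches at
$r=12m$.

Fix an open disk $D\subset\CC\smallsetminus\ZZ$. We define $I_m$ on $D$ by the
integral if $\re s_m>0$ on $D$, and otherwise by any branch of the right-hand side
of \eqref{Im}. Let $\mathcal F$ be the part of the standard fundamental domain
with $y\le1$. For $r\in D$ put
\[ P_{ab}(r)=\int_{\mathcal F}G_a\,G_b^*\,y^{-k}\,dx\,dy
+\sum_mg_a(m)\,g_b(m)\,I_m(r). \]
The $g_a(m)$ grow subexponentially in $m$, locally uniformly in $r$. So $P_{ab}$
is holomorphic on $D$. For real $r$ it is a regularized Petersson product.

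\begin{lem}\label{lem-span}
Let $X\ge0$. For all but finitely many $r$, the vectors
$V_m(r)=\bigl(g_a(m)g_b(m)\bigr)_{0\le b\le a\le X}$ with $m\ge1$ span the space
of all such tuples.
\end{lem}
\begin{proof}
The entries are polynomials in $r$, so one good value of $r$ suffices. For real
$r>14$ the forms $G_a$ have negative weight. The formula of Rademacher and
Zuckerman \cite{RZ} gives
\[ \log|g_a(m)|\sim4\pi\sqrt{(a+r/12)\,m}\qquad(m\to\infty). \]
The algebraic functions $\sqrt{a+r/12}$ of $r$ have distinct branch points, so they
are linearly independent. Hence we can choose $r>14$ such that the numbers
$\sqrt{a+r/12}+\sqrt{b+r/12}$ with $b\le a\le X$ are distinct. Then the sequences
$m\mapsto g_a(m)g_b(m)$ have distinct rates of growth, and are linearly
independent.
\end{proof}

\begin{prop}\label{prop-indep}
For all but countably many $r\in D$, the numbers $P_{ab}(r)$ with $0\le b\le a$
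are algebraically independent over $\QQ$.
\end{prop}
\begin{proof}
There are countably many polynomials over $\QQ$. So it suffices to show that a
polynomial $Z$ with $Z(P(r))=0$ on $D$ is zero, where
$P=(P_{ab})_{0\le b\le a\le X}$.

Choose a non-real $r_0\in D$, and $N$ so large that $V_1(r_0),\dots,V_{N-1}(r_0)$
span and that $D$ lies in $\Omega=\{r\notin\ZZ:\re r<12N\}$. By \eqref{Im} the
difference
\[ P(r)-\Gm(1-k)\sum_{-X\le m<N}s_m^{k-1}\,V_m(r) \]
extends to a single-valued holomorphic function on $\Omega$. Given integers
$n_1,\dots,n_{N-1}$, take a loop in $\Omega$, based at $r_0$, that winds $n_m$ times
around $12m$ for $1\le m<N$, and not around the other integers. Continuing the
relation along this loop gives, at $r=r_0$,
\[ Z\Bigl(P+\Gm(1-k)\sum_{m=1}^{N-1}
\bigl(e^{2\pi in_mk}-1\bigr)\,s_m^{k-1}\,V_m\Bigr)=0. \]
Since $k$ is not real, the factors $e^{2\pi in_mk}-1$ run independently through
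infinite sets. So $Z$ vanishes on $P(r_0)+\sum_m\CC\,V_m(r_0)$, which is the whole
space.
\end{proof}

\subsection{Proof of Theorem~\ref{thmC}}
Cover $\CC\smallsetminus\ZZ$ by countably many disks. Let $\mathcal X$ consist of
$\ZZ$ and of all $\ell+r$, where $\ell$ is one of the six values above and $r$ is
exceptional in Proposition~\ref{prop-indep} for one of the disks.

Let $k\notin\mathcal X$ and $\xi_kH=\sum_{b=0}^Bx_bG_b^*$, with $x_B\ne0$. For
$\nu=r/12-m$ and $m$ large we have $W_\nu(1)=I_m(r)$. We arrange this for all
$m\ge-B$ by adding constants to finitely many $W_\nu$ in \eqref{split}. That changes
only finitely many coefficients $c(\nu)$ of the mock part.

The form $G_aH\,dz$ is $\Gm$-invariant, and its exterior derivative is
$G_a\,(\xi_kH)\,y^{-k}\,dx\wedge dy$. By Stokes's theorem the integral of the latter
over $\mathcal F$ equals $-\int_{-1/2}^{1/2}(G_aH)(x+i)\,dx$. Inserting the Fourier
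expansions we find
\begin{equation}\label{stokes}
\sum_{b=0}^Bx_b\,P_{ab}(r)=-\sum_{n\le a}g_a(-n)\,c(n+r/12).
\end{equation}

Let $K_X$ be the field generated by $r$, by $x_0,\dots,x_B$, and by the
$c(n+r/12)$ with $n\le X$. Let $X\ge B$. Adjoin to $K_X$ the $B(X-B+1)$ numbers
$P_{ab}(r)$ with $b<B\le a\le X$. By \eqref{stokes} the resulting field contains
the $(B+1)(X-B+1)$ numbers $P_{ab}(r)$ with $b\le B\le a\le X$. These are
algebraically independent. So $K_X$ has transcendence degree at least $X-B+1$.

On the other hand, $K_X$ is generated by $X+O(1)$ elements. Hence $c(n+r/12)$ is
algebraic over $K_{n-1}$ for only finitely many $n\ge0$. The other $c(n+r/12)$ with
$n\ge0$ are algebraically independent.\qed

\subsection{Remarks}
\subsubsection{Weights that are not covered}
We expect Theorem~\ref{thmA} to hold for real $k>1$ with $2k\notin\ZZ$ as well, but
we have not proved this. Theorem~\ref{thmC} gives it outside a countable set. The
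method of \S\ref{sect-neg} and \S\ref{sect-pos} needs a weight $w\le1$ above $k$,
since in higher weight the coefficients of $\Theta$ grow. We do not determine the
set $\mathcal X$, and we prove no transcendence in any individual weight.

\subsubsection{Generalization}
Like \cite{Br}, this paper treats only the full modular group. For congruence
subgroups the main new difficulty is in \S\ref{sect-pos}, where $\vt$ may then have
a component in the continuous spectrum.

\section{Harmonic lifts of eta-powers}\label{sect-eta}
As an example we take $\ell=2$ and $r=-\kappa$, with $\kappa>0$ not an integer, and
the shadow $G_0^*=\bar\eta^{2\kappa}$. The real numbers
\[ \mu_n(\kappa)=P_{n0}(-\kappa)=\lim_{Y\to\infty}\int_{y\le Y}
J(z)^n\,\bigl(y\,|\eta(z)|^4\bigr)^\kappa\,\frac{dx\,dy}{y^2} \]
are the regularized moments of $J$ over the standard fundamental domain. By
\eqref{basis} there is one lift whose mock part $f$ satisfies
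$\eta^{2\kappa}f\in\CC[[q]]$. Formula \eqref{stokes} says that $-\mu_n(\kappa)$ is
the constant term of $J^n\eta^{2\kappa}f$. So a non-zero multiple of $f$ is
integral exactly if the moments generate a discrete subgroup of $\RR$.

\medskip\noindent\emph{Lift of $\eta^3$. }For $\kappa=\frac32$ the series $f$ is a
multiple of the mock theta function
\[ q^{-1/8}\,(-1+45q+231q^2+\cdots) \]
of Mathieu moonshine; see \S5 of \cite{Br} and \S7 of \cite{DMZ}. All ratios
$\mu_n/\mu_0$ are integers; for instance $\mu_1/\mu_0=696$. So the weight
$k=\frac12$ has to be excluded in Theorems \ref{thmA} and~\ref{thmB}.

\medskip\noindent\emph{Fractional powers. }For every $\kappa>1$ with
$2\kappa\notin\ZZ$, however close to $\frac32$, Theorem~\ref{thmA} shows that the
moments generate a dense subgroup of $\RR$.

\medskip\noindent\emph{Generic powers. }For all but countably many $\kappa>0$,
Proposition~\ref{prop-indep} shows that $\mu_0(\kappa),\mu_1(\kappa),\dots$ are
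algebraically independent.

\end{document}
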